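\documentclass[aps,prb,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\bS}{\mathbf S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}

\begin{document}

\title{Spin lifetime of two-component dipolar fermions\\ in a strong quasiperiodic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Motivated by simulations which suggest that long-range interactions can localize the spin of SU(2) symmetric fermions in a quasiperiodic potential, we determine how long the spin memory lasts. The results are rigorous, hold in the infinite chain, and concern large potential strength $\Delta$. They cover density interactions with on-site value $U$ and intersite values $V_r$ whose tail is dipolar or shorter. The charge stays frozen while the spin evolves on the time scale $\Delta^p$, where (i) $p=2$ if $U\ne V_1$, (ii) $p=4$ if $U=V_1\neq V_2$, and (iii) $p=5$ if $U=V_1=V_2$. On this scale the dynamics converges in operator norm, hence for every initial state, to that of an explicit spin chain. The dipolar point $U=V$, where localization of both charge and spin had been proposed, belongs to case (ii): its spin memory starts to decay at times of order $\Delta^4$. Case (iii) is a new and better tuning. It is also optimal, because screening by distant fermions generates an exchange of order $\Delta^{-5}$ for every nonzero interaction of this type. After a quench from the N\'eel state the lifetimes are $\Delta^2$, $\Delta^4$ and, for finite range, $\Delta^6$. In the first two cases we also obtain the initial square-root decay of the spin imbalance, including its coefficient.
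\end{abstract}

\maketitle

\section{Introduction}

Ultracold fermions in optical lattices make it possible to follow an isolated interacting system as it loses, or keeps, the memory of its initial state. In a strong quasiperiodic potential an initial charge pattern survives for very long times~\cite{schreiber}. This is one of the main experimental signatures of many-body localization (MBL)~\cite{review}. The atoms also carry a spin, which the potential does not couple to. The Hamiltonian therefore keeps its spin-SU(2) symmetry, and general arguments indicate that such a symmetry is incompatible with full MBL~\cite{potter,pha}. A quantitative question remains: how long can the spin be kept frozen without breaking the symmetry?

\subsection{Previous results for localized fermions with SU(2) symmetry}

For the disordered on-site Hubbard chain, numerical work finds frozen charges together with relaxing spins~\cite{prelov}. References~\cite{koza,ivan} explained this through an effective Heisenberg model, whose couplings are exchange integrals of the localized orbitals.

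Pandey, Dagotto and Pati~\cite{pdp} added a dipolar interaction $V/r^3$ and used a quasiperiodic potential. They found that spin relaxation slows down dramatically at $U=V$, and they traced this to the vanishing of the second-order exchange between two sites. Their data, for up to 64 sites and times up to 400 hopping units, and for the full spectrum on 8 sites, suggest that charge and spin are then both localized. They left open the higher-order exchange and the fate of the spin at longer times.

On the rigorous side, slow dynamics has been established for strongly disordered and quasiperiodic spin systems~\cite{dhmp,mll,sun}. Full MBL has been proved for disordered spin chains under a level-attraction assumption, or with heavy-tailed weak bonds~\cite{borgnia}. These works treat short-range models, and they start from fields that lift the local degeneracies. Here the potential leaves the spin fully degenerate and the interaction has a power-law tail. Moreover, a lifetime requires an upper bound as well as a lower bound.

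\subsection{New results: sharp spin lifetimes for general density interactions}

We solve the lifetime problem at strong potential for a class of interactions that contains the dipolar one. Table~\ref{tab} summarizes the answer.
(a) At the dipolar point $U=V$ the spin is not localized. Its lifetime is of order $\Delta^4$, and we identify the dynamics on that scale.
(b) The lifetime grows further if the interaction has a flat top, $U=V_1=V_2$.
(c) No other choice of interaction in the class does better. Flattening it over more sites does not raise the exponents.

\begin{table}[h]
\caption{Time at which a small fixed fraction of the spin memory is lost, for fixed nonzero interaction and $\Delta\to\infty$. Each entry is both a lower and an upper bound, up to constants. The starred entry assumes a finite range.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
Interaction & Infinite temperature & N\'eel state\\ \hline
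$U\neq V_1$ & $\Delta^2$ & $\Delta^2$\\
$U=V_1\neq V_2$ (dipolar chain at $U=V$) & $\Delta^4$ & $\Delta^4$\\
$U=V_1=V_2$ (flat top) & $\Delta^5$ & $\Delta^6\ (*)$
\end{tabular}
\end{ruledtabular}
\end{table}

Section~II introduces the model and outlines the method. Section~III states and discusses the results: subsection A gives the effective spin dynamics, subsection B treats the quench from the N\'eel state, and subsection C treats the full energy spectrum. Section~IV concludes. The Appendix contains all proofs. No numerical calculation is used.

\section{Model and Methods}

We set $\hbar$ and the hopping amplitude to one, and label the bond $(b,b+1)$ by $b$. With $E_{ac}=\sum_{\sigma}c^\dagger_{a\sigma}c_{c\sigma}$, $T_b^+=E_{b+1,b}$ and $T_b^-=E_{b,b+1}$, the Hamiltonian is
\begin{equation}
H=T+W+\Delta H_\epsilon,\qquad
T=\sum_b (T_b^++T_b^-),\quad
W=\frac12\sum_{x,y}V_{x-y}\tilde n_x\tilde n_y,\quad
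H_\epsilon=\sum_x\epsilon_xn_x .
\end{equation}
Here $\tilde n_x=n_x-1$ and $V_r=V_{-r}$ is real. We put $V_0=U$, so the terms $x=y$ give $U\sum_x n_{x\uparrow}n_{x\downarrow}$ up to a chemical potential and a constant. The potential is $\epsilon_x=\cos(2\pi\beta x+\phi)$, where $\beta$ is any quadratic irrational, for instance $(\sqrt5-1)/2$. The results are expressed through
\begin{equation}
\delta_b=\epsilon_{b+1}-\epsilon_b,\qquad g_r=V_{r+1}-2V_r+V_{r-1}.
\end{equation}
The interaction is independent of $\Delta$ and not identically zero. With $\langle r\rangle=1+|r|$, we assume
\begin{equation}
V_r\to0\quad(r\to\infty),\qquad |g_r|\le C\langle r\rangle^{-\alpha}\quad\text{for some }\alpha>4 .
\label{class}
\end{equation}
The dipolar model of Ref.~\cite{pdp} has $V_r=V/|r|^3$ for $r\ne0$, so that $\alpha=5$. Condition \eqref{class} implies that some $g_r$ is nonzero and that $|V_r|\le C\langle r\rangle^{2-\alpha}$. The latter guarantees that $A(t)=e^{iHt}Ae^{-iHt}$ exists in the infinite chain, as a norm limit of finite chains, for every local observable $A$~\cite{nsy}.

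We call an operator \emph{charge diagonal} if it commutes with every $n_x$. The local ones are the polynomials in the densities and the spins $\bS_x=(s^x_x,s^y_x,s^z_x)$. A function of the densities alone is called \emph{central}, since it commutes with all charge-diagonal operators.

Following Ref.~\cite{pdp}, we monitor the spin imbalance and the spin and charge autocorrelations,
\begin{equation}
I_S(t)=2\,\overline{\langle N|s_0^z(t)|N\rangle},\qquad
R_S(t)=4\,\overline{\langle s_0^zs_0^z(t)\rangle_\infty},\qquad
R_C(t)=2\,\overline{\langle \tilde n_0\tilde n_0(t)\rangle_\infty}.
\end{equation}
The state $|N\rangle$ is the N\'eel state with spin up at site $0$, and $\langle\cdot\rangle_\infty$ is the normalized trace. The bar averages over $\phi$. A translation only shifts $\phi$, so these are also site averages (staggered for $I_S$). Initially $I_S=R_C=1$ and $R_S=1/2$.

The method has three steps. We first find the lowest spin-dependent term of the Schrieffer--Wolff expansion~\cite{bdl} in $\lambda=1/\Delta$. We then dress the observable instead of the whole Hamiltonian, an idea familiar from averaging theory for semigroups~\cite{kurtz}. The dipolar tail couples the observable to arbitrarily distant resonant bonds, and we control these with fractional moments, in the spirit of Ref.~\cite{am}. Finally, a Lieb--Robinson bound turns the resulting equation of motion into convergence of the dynamics.

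\section{Results and discussion}

\subsection{Effective spin dynamics for arbitrary initial states}

Note that $g_0=2(V_1-U)$, and that $g_1=V_2-V_1$ when $g_0=0$. We define
\begin{equation}
p=2\ \text{ if } g_0\ne0,\qquad p=4\ \text{ if } g_0=0\neq g_1,\qquad p=5\ \text{ if } g_0=g_1=0,
\end{equation}
together with the spin Hamiltonians
\begin{align}
K_2&=\sum_b\frac{2g_0}{\delta_b^2}\,\bS_b\cdot\bS_{b+1},\label{K2}\\
K_4&=4g_1\sum_b\left\{\left[\frac1{\delta_{b-1}(\delta_{b-1}+\delta_b)}+\frac1{\delta_{b+1}(\delta_b+\delta_{b+1})}\right]\frac{\bS_b\cdot\bS_{b+1}}{\delta_b^2}
-\frac{\bS_b\cdot\bS_{b+2}}{\delta_b\delta_{b+1}(\delta_b+\delta_{b+1})^2}\right\},\label{K4}\\
K_5&=\sum_b\Bigg[\sum_{b':\,|b'-b|\ge2}\frac{4g_{b-b'}^2\,(n_{b'+1}-n_{b'})}{\delta_b^2\,\delta_{b'}\,(\delta_b^2-\delta_{b'}^2)}\Bigg]\bS_b\cdot\bS_{b+1}.\label{K5}
\end{align}

\begin{theorem}\label{main}
For almost every $\phi$, the couplings of $K_p$ are finite, and $K_p$ generates a dynamics $\gamma_\tau$ of the charge-diagonal observables, obtained as a limit of finite chains. For every local charge-diagonal $A$ and every $\tau_0>0$,
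\begin{equation}
\lim_{\Delta\to\infty}\ \sup_{|\tau|\le\tau_0}\big\|A(\tau\Delta^p)-\gamma_\tau(A)\big\|=0 .
\end{equation}
\end{theorem}

The convergence is in operator norm, so it applies to every initial state. Since $\gamma_\tau(n_x)=n_x$, the charge is frozen on the whole time scale $\Delta^p$. The spin is frozen for $t=o(\Delta^p)$.

\subsubsection{Dipolar interaction at $U=V$}

Equation~\eqref{K2} is the large-$\Delta$ form of the known second-order exchange~\cite{ivan,pdp}. It vanishes at $U=V$, where $g_1=-7V/8$ and Eq.~\eqref{K4} takes over. The result is a quasiperiodic Heisenberg chain with first- and second-neighbor couplings of the same order. The mechanism is that two fermions confined to one bond feel a constant interaction at $U=V$, and so behave as free particles. A virtual excursion to a third site lets them feel the difference $V_2-V_1$.

\subsubsection{Flat-top interaction}

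This suggests tuning $V_2$ as well. One example is $V_r=U$ for $|r|\le2$ and $V_r=0$ otherwise. Another consists of dipoles perpendicular to an equilateral zigzag chain, with hopping along the zigzag only. First and second neighbors are then equidistant, $V_r=8V/r^3+O(r^{-5})$, and $U=V$ gives a flat top obeying Eq.~\eqref{class}.

For a pair of fermions alone, a wider flat top would push the exchange to ever higher order. At finite density this fails. A third fermion near the edge of the flat region can hop virtually, and it mediates an interaction that is not flat. This is the origin of Eq.~\eqref{K5}, and of the odd exponent $5$. Each distant bond enters through $g_r^2$, and the $g_r$ cannot all vanish.

\subsection{Quench from the N\'eel state}

When every site is singly occupied, $K_5$ vanishes. For any flat-top interaction, Theorem~\ref{main} then shows that the N\'eel pattern outlives the scale $\Delta^5$. For finite range we can identify the next scale. Put $Y_b=\frac12-2\,\bS_b\cdot\bS_{b+1}$ and
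\begin{equation}
K_6=\sum_{0<c-a\le3}J^{(6)}_{ac}\,\bS_a\cdot\bS_c+\sum_{b'\ge b+2}\frac{8g_{b'-b}^3}{\delta_b\delta_{b'}(\delta_b^2-\delta_{b'}^2)^2}\,Y_bY_{b'} ,
\label{K6}
\end{equation}
where $J^{(6)}_{ac}$ is the coefficient of $\lambda^6$ in Eq.~\eqref{J} below.

\begin{theorem}\label{singlon}
Let $V_r$ have finite range, with $U=V_1=V_2$. For almost every $\phi$, $K_6$ generates a dynamics $\gamma_\tau$ with the following property. If $\omega$ is a state with all $n_x=1$ and $A$ is a local spin observable, then $\omega[A(\tau\Delta^6)]\to\omega[\gamma_\tau(A)]$ as $\Delta\to\infty$, uniformly for bounded $\tau$.
\end{theorem}

The last term of $K_6$ swaps the spins on two bonds simultaneously, and two-spin terms cannot cancel it. This gives the last column of Table~\ref{tab}.

\begin{corollary}\label{neel}
Let $p'=p$ if $p=2$ or $4$, and let $p'=6$ in the setting of Theorem~\ref{singlon}. Then $I_S(\tau\Delta^{p'})$ converges to a continuous nonconstant function $I_\infty(\tau)$. For every sufficiently small $\eta>0$, the first time at which $I_S=1-\eta$ lies between $c\Delta^{p'}$ and $C\Delta^{p'}$ for all large $\Delta$, with constants $c,C>0$. For $p=2,4$ and $\tau\downarrow0$,
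\begin{equation}
1-I_\infty(\tau)\simeq\sqrt{\frac{8|\kappa_p|\tau}{\pi}},\qquad
\kappa_2=\frac{g_0}{2\sin^2\pi\beta},\qquad
\kappa_4=\frac{g_1}{2\sin^4\pi\beta\,\sin^22\pi\beta}.
\label{sqrt}
\end{equation}
\end{corollary}

The square root comes from the nearly resonant bonds, which exchange first. For the dipolar chain at $U=V$ with the golden mean, Eq.~\eqref{sqrt} reads
\begin{equation}
1-I_S(t)\simeq1.80\,\frac{\sqrt{|V|\,t}}{\Delta^2},
\end{equation}
where $\Delta\to\infty$ is taken first and $t/\Delta^4$ is small. The longest runs of Ref.~\cite{pdp}, at $U=V=1$ and $\Delta=16$, reach $t=400$, whereas $\Delta^4\approx6.6\times10^4$. The very slow decay seen there is consistent with this separation of scales.

\subsection{Charge and spin in the full energy spectrum}

The autocorrelations weight all eigenstates equally. For them the fraction of memory that is provably lost does not depend on the interaction.

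\begin{corollary}\label{full}
For every nonzero interaction obeying Eq.~\eqref{class}, $R_C(\tau\Delta^p)\to1$ uniformly for bounded $\tau$. For each $0<\eta<1/64$, the first time at which $R_S=(1-\eta)R_S(0)$ lies between $c\Delta^p$ and $C\Delta^p$ for all large $\Delta$, with constants $c,C>0$.
\end{corollary}

Thus no interaction in the class keeps the spin frozen as long as the charge, and none keeps it frozen beyond times of order $\Delta^5$.

\section{Conclusions}

We have determined the spin lifetime of SU(2) symmetric fermions in a strong quasiperiodic potential, in the infinite chain and with the dipolar tail retained. The slowdown at $U=V$ discovered in Ref.~\cite{pdp} raises the lifetime from $\Delta^2$ to $\Delta^4$, but it does not freeze the spin permanently. A flat-top interaction raises it to $\Delta^5$ at infinite temperature and, for finite range, to $\Delta^6$ for the N\'eel state. These exponents cannot be improved within the respective classes of interactions.

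The statements are asymptotic in $\Delta$ at fixed interaction, and we give no rate of convergence. They locate the onset of spin relaxation. Whether the spin memory eventually decays to zero, and what happens to the charge at much later times, are not decided here.

\section{Appendix}

Throughout, $C$ denotes a constant that may change from line to line.

\subsection{Perturbative analysis of the exchange}

We work on a finite interval $\Lambda$ and use formal power series in $\lambda$. Only finitely many coefficients will be needed, so convergence plays no role.

The number $\zeta=e^{2\pi i\beta}=(-1)^{2\beta}$ is transcendental, by the Gelfond--Schneider theorem~\cite{baker}. For a nonzero, finitely supported integer vector $m$, the sum $\sum_xm_x\epsilon_x={\rm Re}\,(e^{i\phi}\sum_xm_x\zeta^x)$ therefore vanishes for only two phases modulo $2\pi$. We discard this countable set of phases. Then $H_\epsilon$ takes different values on different charge configurations.

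An operator $O$ has \emph{transfer} $j=(j_b)$ if it moves a net number $j_b$ of fermions to the right across each bond $b$. Put $|j|=\sum_b|j_b|$ and $\Phi_b=\sum_y(V_{b+1-y}-V_{b-y})\tilde n_y$, which is uniformly bounded. Shifting the densities gives
\begin{equation}
[H_\epsilon,O]=\sum_bj_b\delta_b\,O,\qquad
[\Phi_b,O]=-\sum_{b'}g_{b-b'}j_{b'}\,O,\qquad
[W,O]=O\Big(\sum_bj_b\Phi_b-\frac12\sum_{b,b'}j_bg_{b-b'}j_{b'}\Big).
\label{comm}
\end{equation}
We write $\cP$ for the projection onto transfer zero, and $\equiv$ for equality up to central terms. For $a\ne c$,
\begin{equation}
E_{ac}E_{ca}=n_a-\tfrac12n_an_c-2\,\bS_a\cdot\bS_c .
\label{EE}
\end{equation}

\begin{lemma}\label{sw}
There is a formal unitary $\cU=1+\lambda S+O(\lambda^2)$, with $\cP S=0$, such that $\tilde H=\cU^\dagger H\cU=\Delta H_\epsilon+\sum_{k\ge0}\lambda^k\tilde H_k$ is charge diagonal. The $\tilde H_k$ with $k<p$ are central, and $\tilde H_p\equiv K_p$, with terms involving bonds outside $\Lambda$ omitted. If $p=5$, then on the block with all $n_x=1$ we also have $\tilde H_6\equiv K_6$, apart from terms near the ends of $\Lambda$.
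\end{lemma}

\begin{proof}
\emph{Orbital basis.} As in Refs.~\cite{koza,ivan}, we first diagonalize the one-body part $H_\epsilon+\lambda T$. Its eigenvalues are $\tilde\epsilon_a=\epsilon_a+O(\lambda^2)$. Its real normalized orbitals are
\begin{equation}
\psi_a(x)=\lambda^{|x-a|}\prod_y\frac1{\epsilon_a-\epsilon_y}\,[1+O(\lambda^2)],
\label{orb}
\end{equation}
where $y$ runs from $a$ (excluded) to $x$ (included), and the bracket is even in $\lambda$. The rotation to this basis replaces $n_x$ by $n_x+Q_x-Q_{x-1}$, with
\begin{equation}
Q_b=\sum_{a,c}q_{ac}(b)E_{ac},\qquad q_{ac}(b)=\sum_{x\le b}\big[\psi_a(x)\psi_c(x)-\delta_{ax}\delta_{cx}\big].
\end{equation}
After summation by parts, $H$ becomes $H_0+X$, where $H_0=\Delta\sum_a\tilde\epsilon_an_a+W$ is central and
\begin{equation}
X=-\frac12\sum_b\{Q_b,\Phi_b\}-\frac12\sum_{b,b'}g_{b-b'}Q_bQ_{b'} .
\label{X}
\end{equation}
By orthonormality, $q_{ac}(b)$ also equals minus the same sum over $x>b$. Equation~\eqref{orb} then gives the following \emph{order rule}: $q_{ac}(b)=O(\lambda^\ell)$, where $\ell$ is the length of the shortest walk from $a$ to $c$ that uses the bond $b$, and only powers with the parity of $a-c$ occur. To leading order,
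\begin{gather}
q_{b,b+1}(b)=\frac{\lambda}{\delta_b},\qquad
q_{b,b+1}(b\pm1)=\frac{\lambda^3}{\delta_b\delta_{b\pm1}(\delta_b+\delta_{b\pm1})},\nonumber\\
q_{b,b+2}(b)=\frac{\lambda^2}{\delta_{b+1}(\delta_b+\delta_{b+1})},\qquad
q_{b,b+2}(b+1)=\frac{-\lambda^2}{\delta_b(\delta_b+\delta_{b+1})}.
\label{q}
\end{gather}
The part $X_j$ of $X$ with transfer $j$ is $O(\lambda^{|j|})$ and contains only powers with the parity of $|j|$. Also $X_0=O(\lambda^2)$.

\emph{Elimination of $X$.} Let $\Omega_j$ be the change of $H_0$ under the transfer $j$, as a function of the initial configuration. For $j\ne0$ we have $1/\Omega_j=O(\lambda)$. Degenerate perturbation theory in $X$~\cite{bdl} therefore yields a second rotation $1+O(\lambda^2)$. The first-order term $S$ of the total rotation comes from Eq.~\eqref{orb} alone and consists of single hops. The term of order $m$ in $X$ has $m$ factors $X$ and $m-1$ inverse gaps, so it is $O(\lambda^{2m-1})$. For $m=3$ the coefficient of $\lambda^5$ vanishes, because three single hops cannot have zero transfer. Hence
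\begin{equation}
\tilde H=H_0+X_0-\sum_{j\ne0}\frac{X_j^\dagger X_j}{\Omega_j}+O(\lambda^6).
\label{second}
\end{equation}
By Eqs.~\eqref{EE} and \eqref{X},
\begin{equation}
X_0\equiv\sum_{a<c}J_{ac}\,\bS_a\cdot\bS_c,\qquad J_{ac}=2\sum_{b,b'}q_{ac}(b)\,g_{b-b'}\,q_{ac}(b').
\label{J}
\end{equation}
With Eq.~\eqref{q} this gives $X_0\equiv\lambda^2K_2+O(\lambda^4)$ in general. It gives $X_0\equiv\lambda^4K_4+O(\lambda^6)$ if $g_0=0$, and $X_0\equiv O(\lambda^6)$ if $g_0=g_1=0$. The sum in Eq.~\eqref{second} is $O(\lambda^3)$, which settles the case $p=2$.

For the other cases we use one cancellation. Suppose that $X_j=FE_{ac}$, where $F$ is a real function of the densities that commutes with $E_{ac}$, and that $\Omega_{-j}=-\Omega_j$. Then $j$ and $-j$ together contribute
\begin{equation}
-F^2[E_{ca},E_{ac}]/\Omega_j=-F^2(n_c-n_a)/\Omega_j ,
\label{cancel}
\end{equation}
which is central. By Eq.~\eqref{comm}, $\Omega_{-j}=-\Omega_j$ whenever $\sum j_bg_{b-b'}j_{b'}=0$.

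\emph{The case $p=4$.} A single hop across $b$ has $X_j=-\lambda\Phi_bT_b^\pm/\delta_b+O(\lambda^3)$, and $\Phi_b$ commutes with $T_b^\pm$ because $g_0=0$. By Eq.~\eqref{cancel}, single hops contribute central terms up to $O(\lambda^5)$. Transfers with $|j|\ge2$ contribute $O(\lambda^5)$. Thus $\tilde H\equiv\lambda^4K_4+O(\lambda^5)$.

\emph{The case $p=5$.} Now the second sum of Eq.~\eqref{X} contains only $|b-b'|\ge2$. We go through all transfers.

(i) Let $j$ be a single hop across $b$. Through order $\lambda^3$, the first sum of Eq.~\eqref{X} contributes $T_b^\pm$ times fields $\Phi_{b'}$ with $|b'-b|\le1$. The second sum contributes $T_b^\pm$ times densities on a bond $b'$ with $|b'-b|\ge2$. Indeed, the other $\lambda^2$ terms of $Q_{b'}$ hop over two bonds, both different from $b$, and lead to $|j|=3$. All these factors commute with $T_b^\pm$. By Eq.~\eqref{cancel}, the contribution is central up to $O(\lambda^7)$.

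(ii) Let $|j|=2$, on one bond or on two adjacent bonds. At order $\lambda^2$ only $E_{a+2,a}$ and its adjoint occur, multiplied by a combination of $\Phi_a$ and $\Phi_{a+1}$. Equation~\eqref{cancel} applies again, with an error $O(\lambda^7)$.

(iii) Transfers with $|j|\ge3$ contribute $O(\lambda^7)$.

(iv) Let $j$ consist of hops with directions $\sigma,\sigma'=\pm$ on bonds $b'\ge b+2$. Abbreviate $g=g_{b-b'}$, $\delta=\delta_b$ and $\delta'=\delta_{b'}$. Then $X_j=-\lambda^2gT_b^\sigma T_{b'}^{\sigma'}/(\delta\delta')+O(\lambda^4)$. By Eq.~\eqref{EE},
\[
T_b^{-\sigma}T_b^\sigma=\hat Y_b-\tfrac12\sigma\nu_b,\qquad \nu_b=n_{b+1}-n_b,\qquad
\hat Y_b=\tfrac12(n_b+n_{b+1}-n_bn_{b+1})-2\,\bS_b\cdot\bS_{b+1}.
\]
This pair of bonds therefore contributes
\begin{equation}
-\frac{\lambda^4g^2}{\delta^2\delta'^2}\sum_{\sigma,\sigma'}\frac{(\hat Y_b-\frac12\sigma\nu_b)(\hat Y_{b'}-\frac12\sigma'\nu_{b'})}{\Delta(\sigma\delta+\sigma'\delta')+\sigma\Phi_b+\sigma'\Phi_{b'}-\sigma\sigma'g}+O(\lambda^7).
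\label{pair}
\end{equation}
At order $\lambda^5$ the terms that are even under reversal of both signs cancel. For the others we use $\sum_{\sigma,\sigma'}\sigma'/(\sigma\delta+\sigma'\delta')=-4\delta'/(\delta^2-\delta'^2)$ and its counterpart with $b\leftrightarrow b'$. The result is $\tilde H_5\equiv K_5$.

Finally, consider the block with all $n_x=1$, where $\Phi_b=\nu_b=0$ and $\hat Y_b=Y_b$. The $\lambda^6$ term of third order in $X$ contains the order-$\lambda$ part of $X$ twice. At least one of these two factors acts directly on the block, and it gives zero because $\Phi_b=0$. What remains is Eq.~\eqref{J} and Eq.~\eqref{pair}. The order rule restricts $J^{(6)}_{ac}$ to $c-a\le3$. Expanding the denominator of Eq.~\eqref{pair} to first order in $g$ and using
\[
\sum_{\sigma,\sigma'}\frac{\sigma\sigma'}{(\sigma\delta+\sigma'\delta')^2}=-\frac{8\delta\delta'}{(\delta^2-\delta'^2)^2},
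\]
we obtain Eq.~\eqref{K6}.
\end{proof}

\subsection{Small denominators generated by the long-range tail}

\begin{lemma}\label{small}
Fix an integer $h$ and indices $\pi(i)\in\{0,\dots,i-1\}$ for $1\le i\le h$, and put $b_0=0$. Let $d_1,d_2,d_3$ be sums of at most two, three and four terms $\pm\delta_{b_i}$, respectively, with fixed signs and indices. For almost every $\phi$,
\begin{equation}
{\sum_{b_1,\dots,b_h}}^{\!\!\prime}\ \ \frac{\prod_{i}\langle b_i-b_{\pi(i)}\rangle^{-\alpha}}{|d_1d_2d_3|}<\infty .
\label{treesum}
\end{equation}
The prime omits terms in which some $d_k$ vanishes identically in $\phi$. The same holds if any of the $d_k$ are left out.
\end{lemma}

\begin{proof}
Each denominator equals ${\rm Re}[e^{i\phi}(\zeta-1)P]$, where $P$ is a sum of unit complex numbers $u_i=\pm\zeta^{b_i}$. We first cancel opposite terms on the same bond. Let $\mu$ be the minimum of $1$ and of all $|1-\zeta^{6(b_i-b_{i'})}|$ with $b_i\ne b_{i'}$.

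For two terms, $|1\pm\zeta^r|\ge|1-\zeta^{6r}|/6$ gives $|u_1+u_2|\ge\mu/6$. For three terms, put $v=u_1/u_2$. If $v=1$ the sum has modulus at least $1$. Otherwise
\[
|u_1+u_2+u_3|\ge\tfrac13\big||u_1+u_2|^2-1\big|=\tfrac13|1+v+v^2|\ge\tfrac1{12}|1-v^6|\ge\mu/12 .
\]
For four terms we use the identity
\[
|u_1+u_2|\,|u_1+u_3|\,|u_2+u_3|=\big||u_1+u_2+u_3|^2-1\big|\le4|u_1+u_2+u_3+u_4| .
\]
Each factor on the left is at least $\mu/6$. One of them is at least $2/3$, because $2u_1=(u_1+u_2)+(u_1+u_3)-(u_2+u_3)$. Hence $|P|\ge\mu^2/216$. The product of the three amplitudes $|P|$ is thus bounded below by a constant times $\mu^4$.

Choose $s$ with $1/\alpha<s<1/4$. Since $|\cos\phi|^{-3s}$ is integrable, H\"older's inequality gives
\[
\overline{|d_1d_2d_3|^{-s}}\le C\mu^{-4s}\le C\Big(1+\sum_{b_i\ne b_{i'}}|1-\zeta^{6(b_i-b_{i'})}|^{-4s}\Big).
\]
The $s$th power of a sum is at most the sum of the $s$th powers. Since $\alpha s>1$, the function $\langle r\rangle^{-\alpha s}$ is summable, and its convolution with itself is at most $C\langle r\rangle^{-\alpha s}$. Summing over the tree at fixed $b_i-b_{i'}=r$, we find that the phase average of the $s$th power of \eqref{treesum} is at most
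\[
C+C\sum_{r\ge1}r^{-\alpha s}\,|1-\zeta^{6r}|^{-4s}.
\]
A quadratic irrational satisfies ${\rm dist}(6\beta r,\mathbb Z)\ge c/r$. The points $6\beta r$ modulo $1$ with $n\le r<2n$ are therefore at distance at least $c/2n$ from each other and from $0$. As $4s<1$, the sum of $|1-\zeta^{6r}|^{-4s}$ over this range is at most $Cn$. Summing $n^{1-\alpha s}$ over $n=1,2,4,\dots$ gives a finite result.
\end{proof}

In particular, the inner sum in Eq.~\eqref{K5} converges absolutely for almost every $\phi$.

\subsection{Dressed observables}

Write $\Theta_\tau(A)=A(\tau\Delta^p)$ and $\cK A=i[K_p,A]$, and define the error in the effective equation of motion,
\begin{equation}
\cE_\tau(A)=\Theta_\tau(A)-A-\int_0^\tau\Theta_s(\cK A)\,ds .
\label{defect}
\end{equation}

\begin{lemma}\label{dress}
For almost every $\phi$ and every local charge-diagonal $A$, $\|\cE_\tau(A)\|\to0$ as $\Delta\to\infty$, uniformly for bounded $\tau$.
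\end{lemma}

\begin{proof}
\emph{Recursion.} We start on a finite interval $\Lambda$. Let $\cL O=[T+W,O]$. Let $\cG$ divide an operator of transfer $j\neq0$ by $\sum_bj_b\delta_b$, and let it annihilate operators of transfer zero. Put $A_i=(-\cG\cL)^iA$.

Suppose that $\tilde H_i$ is central for $i\le k-2$ and that $[\tilde H_{k-1},A]=0$. By Lemma~\ref{sw} this holds for $k=p$. We claim that
\begin{equation}
\cP\cL A_i=0\quad(i<k),\qquad \cP\cL A_k=B:=[\tilde H_k,A].
\label{solv}
\end{equation}
Since $\cP S=0$, the map $Z\mapsto\cP(\cU Z\cU^\dagger)$ on charge-diagonal formal series is the identity plus $O(\lambda^2)$. There is thus a series $Z=A+O(\lambda^2)$ with $\cP(\cU Z\cU^\dagger)=A$. Write $\cU Z\cU^\dagger=\sum_i\lambda^iA'_i$, so that $A'_0=A$ and $\cP A_i'=0$ for $i\ge1$. We have
\[
[H,\cU Z\cU^\dagger]=\cU[\tilde H,Z]\cU^\dagger=\lambda^kB+O(\lambda^{k+1}).
\]
Therefore $[H_\epsilon,A'_{i+1}]+\cL A'_i$ equals $0$ for $i<k$ and equals $B$ for $i=k$. Applying $\cG$ shows by induction that $A'_i=A_i$ for $i\le k$. Applying $\cP$ gives Eq.~\eqref{solv}.

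\emph{Bounds uniform in $\Lambda$.} Let $k\le5$. A \emph{monomial} is a product, in any order, of $A$, of hops $T^{\sigma_1}_{b_1},\dots,T^{\sigma_h}_{b_h}$, and of fields $\Phi_{b_i}$ on those bonds. It has a definite transfer, and its norm is bounded in terms of $\|A\|$ and the number of factors.

By Eq.~\eqref{comm}, a commutator with $W$ turns a monomial into boundedly many monomials with the same hops and bounded coefficients. A commutator with a new hop $T_b^\sigma$ acts on one factor at a time. It is nonzero on $A$ only if $b$ touches the support of $A$, and on $T_{b_i}^{\sigma_i}$ only if $|b-b_i|\le1$. On $\Phi_{b_i}$ it gives $\sigma g_{b-b_i}T_b^\sigma$. In every case the coefficient is at most $C\langle b-b_i\rangle^{-\alpha}$ for an earlier bond $b_i$, where $b_0=0$ stands for $A$. So $A_i$ is a sum of monomials with the weights of Lemma~\ref{small}, divided by one energy denominator for each of the $i$ steps. Apart from the positions $b_1,\dots,b_h$, there are only finitely many choices.

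The first step must be a hop, since $[W,A]=0$. No field is present before the first commutator with $W$, so until then all hops stay within a fixed distance of the support of $A$. The denominators up to and including that step belong to a finite set of nonzero numbers. Other denominators can arise only at steps $3$, $4$ and $5$, and they contain at most $2$, $3$ and $4$ hops, respectively.

Lemma~\ref{small} now shows that the expansions of $A_0,\dots,A_k$ converge absolutely in norm, with a majorant independent of $\Lambda$. The same is true of $\cL A_k$, which has no further denominator. There are countably many supports, so one set of phases of full measure serves for all $A$.

\emph{Conclusion.} Fix $\eta>0$. Choose $\ell$ such that the monomials of $\cL A_k$ with a bond outside $[-\ell,\ell]$ have total norm at most $\eta$. Let $A_*$ be $-\cG$ applied to the finitely many remaining monomials, and set $A_\lambda=\sum_{i=0}^k\lambda^iA_i+\lambda^{k+1}A_*$. By Eq.~\eqref{solv},
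\[
[H,A_\lambda]=\lambda^k\big(\cL A_k+[H_\epsilon,A_*]\big)+\lambda^{k+1}\cL A_* .
\]
Hence $\|[H,A_\lambda]-\lambda^kB\|\le\lambda^k(\eta+C\lambda)$ and $\|A_\lambda-A\|\le C\lambda$, where $C$ depends on $\eta$ but not on $\Lambda$. Integrating the Heisenberg equation for $A_\lambda$ gives
\begin{equation}
\Big\|A(\tau\Delta^k)-A-i\int_0^\tau B(s\Delta^k)\,ds\Big\|\le C\lambda+|\tau|(\eta+C\lambda).
\label{key}
\end{equation}
Take $k=p$ and let $\Lambda\uparrow\mathbb Z$, so that $iB\to\cK A$ in norm. Then let $\Delta\to\infty$, and finally $\eta\to0$.
\end{proof}

\subsection{Convergence of the dynamics}

\begin{proof}[Proof of Theorem~\ref{main}]
The couplings of $K_p$ are unbounded along the chain, so we group the sites into blocks. Write $K_p=\sum_xk_x$, where $k_x$ collects the terms whose leftmost spin is at $x$. Its spins lie in $[x,x+r_0]$ for a fixed $r_0$. The norm $\|k_x\|$ is a measurable, almost everywhere finite function of $\phi+2\pi\beta x$.

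By the ergodic theorem, for almost every $\phi$ there are a number $M$ and cuts $\dots<y_{-1}<y_0<y_1<\dots$, spaced by more than $r_0$, such that $\sum_{y_\ell-r_0<x\le y_\ell}\|k_x\|\le M$ for all $\ell$. In each charge configuration the blocks $(y_\ell,y_{\ell+1}]$ then form a spin chain with arbitrary terms inside each block and with nearest-neighbor couplings of norm at most $M$.

For such a chain we use the Lieb--Robinson bound of Ref.~\cite{nrss}. For observables $A$ and $A'$ supported on boundedly many blocks and separated by $d$ blocks, it states that $\|[A(s),A']\|\le C\|A\|\|A'\|e^{v|s|-d}$. The constants $C$ and $v$ do not depend on the terms inside the blocks.

Let $\cK^\ell$ and $\gamma^\ell_\tau$ be the generator and the dynamics obtained by keeping only the $k_x$ with $y_{-\ell}<x\le y_\ell-r_0$. Among the omitted terms, only those at the two outer cuts fail to commute with $\gamma_s^\ell(A)$. Hence
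\begin{equation}
\|(\cK-\cK^\ell)\gamma_s^\ell(A)\|\le Ce^{v|s|-\ell}.
\label{LR}
\end{equation}

Let $\mathcal Z_\ell$ be the closed algebra generated by all densities and by the spins in $(y_{-\ell},y_\ell]$. On it $\cK$ is bounded, so the linear maps $\cE_\tau$ are bounded uniformly in $\Delta$ and in $|\tau|\le\tau_0$. By Lemma~\ref{dress} they tend to zero on a dense subset. They therefore tend to zero uniformly on compact subsets of $\mathcal Z_\ell$.

Put $A^{(s)}=\gamma^\ell_{\tau-s}(A)$. By Eq.~\eqref{defect}, $\Theta_s-\cE_s=1+\int_0^s\Theta_u\cK\,du$. Differentiating $(\Theta_s-\cE_s)(A^{(s)})$ in $s$ and integrating back gives
\begin{equation}
\Theta_\tau(A)-\gamma^\ell_\tau(A)=\cE_\tau(A)+\int_0^\tau\Big\{\Theta_s\big[(\cK-\cK^\ell)A^{(s)}\big]+\cE_s\big(\cK^\ell A^{(s)}\big)\Big\}ds .
\label{duhamel}
\end{equation}
With Eq.~\eqref{LR} we obtain
\[
\limsup_{\Delta\to\infty}\ \sup_{|\tau|\le\tau_0}\|\Theta_\tau(A)-\gamma^\ell_\tau(A)\|\le C\tau_0e^{v\tau_0-\ell}.
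\]
Thus $\gamma_\tau^\ell(A)$ is a Cauchy sequence in $\ell$. Its limit defines $\gamma_\tau(A)$, and $\Theta_\tau(A)$ converges to it uniformly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{singlon}]
Now let $\Theta_\tau(A)=A(\tau\Delta^6)$ and $\cK A=i[K_6,A]$. For finite range, every $\Phi_b$ is local and all sums in the proof of Lemma~\ref{dress} are finite. Equation~\eqref{key} therefore holds with $k=6$ for every local charge-diagonal observable that commutes with $K_5$. The operator $B$ in it is local, and independent of $\Lambda$ for large $\Lambda$.

Let $\Pi_R$ project onto $n_x=1$ for all $|x|\le R$. For this observable $B=0$, so $\|\Theta_\tau(\Pi_R)-\Pi_R\|\to0$. Since $\omega(\Pi_R)=1$, every local $O$ satisfies
\begin{equation}
\omega[\Theta_\tau(O\Pi_R)]-\omega[\Theta_\tau(O)]\to0 .
\label{insert}
\end{equation}

Let $A$ be a local spin observable. For large $R$ we have $[K_5,A\Pi_R]=0$, because the density differences in Eq.~\eqref{K5} vanish near $A$. Apply Eq.~\eqref{key} to $A\Pi_R$. By Lemma~\ref{sw}, its operator $B$ agrees with $[K_6,A]$ on the block with all $n_x=1$. Both operators are local, so $B\Pi_{R'}=[K_6,A]\Pi_{R'}$ for large $R'$. Equation~\eqref{insert} removes the projectors and gives $\omega[\cE_\tau(A)]\to0$, uniformly for bounded $\tau$.

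The block construction, Eq.~\eqref{LR} and Eq.~\eqref{duhamel} apply unchanged to $K_6$. The same bound \eqref{LR} and Duhamel's formula show that $\gamma^\ell_\tau(A)$ converges as $\ell\to\infty$. For fixed $\ell$, $A^{(s)}$ stays in a finite-dimensional algebra of spin observables. Taking the expectation of Eq.~\eqref{duhamel} in $\omega$, and letting $\Delta\to\infty$ and then $\ell\to\infty$, completes the proof.
\end{proof}

\subsection{Decay of the imbalance and of the autocorrelation}

By dominated convergence in $\phi$, the two theorems imply that the rescaled $I_S$, $R_S$ and $R_C$ converge uniformly for bounded $\tau$ to continuous functions. This gives the statement about $R_C$ and all lower bounds on the lifetimes. For the upper bounds it suffices to show that the limits fall below the stated levels.

\begin{proof}[Proof of Corollary~\ref{neel}]
Let $\Pi_\downarrow$ project onto spin down at site $0$. Then $1-I_\infty(\tau)=\overline{f(\tau,\phi)}$, with $f=2\|\gamma_\tau(\Pi_\downarrow)|N\rangle\|^2$. Since $\Pi_\downarrow|N\rangle=0$, we have $\gamma_\tau(\Pi_\downarrow)|N\rangle=\tau(\cK\Pi_\downarrow)|N\rangle+o(\tau)$.

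For $p'=6$, pick $r\ge2$ with $g_r\ne0$. The term $Y_0Y_r$ is the only one in $K_6$ that reverses the four spins at $0,1,r,r+1$. So $(\cK\Pi_\downarrow)|N\rangle\ne0$, and Fatou's lemma gives $\liminf_{\tau\to0}[1-I_\infty(\tau)]/\tau^2>0$.

For $p=2,4$ we prove Eq.~\eqref{sqrt}. Let $J_{ac}$ now denote the couplings of $K_p$, with $J_{ca}=J_{ac}$. The equation of motion gives
\[
f\le\min\Big\{2,\ C\tau^2\Big(\sum_c|J_{0c}|\Big)^2\Big\}.
\]
Note that $\epsilon_c-\epsilon_a=-2\sin[\pi\beta(c-a)]\sin[\pi\beta(a+c)+\phi]$. By Eqs.~\eqref{K2} and \eqref{K4}, $J_{ac}$ has double poles at the two phases where $\epsilon_a=\epsilon_c$, and otherwise at most simple poles. Distinct pairs with $|c-a|\le2$ have distinct sums $a+c$, so their double poles lie at distinct phases. At a double pole $\phi_*$ of a nearest-neighbor coupling, Eqs.~\eqref{K2} and \eqref{K4} give $J\simeq\kappa_p/(\phi-\phi_*)^2$.

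Away from the finitely many poles of the $J_{0c}$, we have $f=O(\tau^2)$. Near one of them put $\phi=\phi_*+u\sqrt\tau$. Then $f\le\min\{2,Cu^{-4}\}$, so we may take $\tau\to0$ under the integral over $u$. At fixed $u\neq0$, we have $\tau J_{ac}\to0$ for every pair that has no double pole at $\phi_*$. If no $J_{0c}$ has a double pole there, then $f\to0$.

If some $J_{0c}$ does, Duhamel's formula shows that the spins $0$ and $c$ evolve as an isolated pair. The error is at most $C\tau$ times the sum of the moduli of the other couplings that touch $0$ or $c$, and it tends to zero. For $c=\pm2$ the two spins are parallel, and $f\to0$. For $c=\pm1$ they are antiparallel, and $f\to1-\cos(\kappa_p/u^2)$. There are four poles of this last kind, so
\[
\lim_{\tau\downarrow0}\frac{1-I_\infty(\tau)}{\sqrt\tau}=\frac4{2\pi}\int_{-\infty}^\infty\Big(1-\cos\frac{\kappa_p}{u^2}\Big)du=\sqrt{\frac{8|\kappa_p|}\pi}.\qedhere
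\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{full}]
In the trace, the densities are independent, and they equal $0,1,2$ with probabilities $\frac14,\frac12,\frac14$. We condition on the charge configuration, which $\gamma_\tau$ conserves. Then $4\langle s_0^z\gamma_\tau(s_0^z)\rangle$ is at most $1$ if $n_0=1$, and it vanishes otherwise.

Consider the event that $n_0=n_1=1$ and that the sites $-2,-1,2,3$ carry no spin. It has probability $2^{-6}$. On it the spins $0$ and $1$ are exactly decoupled from all others, so the autocorrelation is $(1+\cos J\tau)/2$, where $J$ is their coupling in $K_p$. Its long-time average is $1/2$ whenever $J\ne0$.

For $p=2,4$ we have $J\neq0$ for almost every $\phi$. For $p=5$, let $r\ge2$ be the smallest distance with $g_r\ne0$. By Eq.~\eqref{K5}, $J$ is an affine function of $n_r$ with slope $-4g_r^2/[\delta_0^2\delta_r(\delta_0^2-\delta_r^2)]\neq0$. Given the event and all other densities, $n_r$ takes any prescribed value with probability at most $1/2$. So $J\ne0$ with conditional probability at least $1/2$.

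The pair $(-1,0)$ gives a disjoint event with the same properties. In the long-time average, the limit of $R_S$ therefore lies below $R_S(0)=1/2$ by at least $2\cdot2^{-6}\cdot\frac12\cdot\frac12=R_S(0)/64$. For $\eta<1/64$ it is thus smaller than $(1-\eta)R_S(0)$ at some finite $\tau$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{schreiber} M. Schreiber \emph{et al.}, Science {\bf 349}, 842 (2015).
\bibitem{review} D. A. Abanin, E. Altman, I. Bloch, and M. Serbyn, Rev. Mod. Phys. {\bf 91}, 021001 (2019).
\bibitem{potter} A. C. Potter and R. Vasseur, Phys. Rev. B {\bf 94}, 224206 (2016).
\bibitem{pha} I. V. Protopopov, W. W. Ho, and D. A. Abanin, Phys. Rev. B {\bf 96}, 041122 (2017).
\bibitem{prelov} P. Prelov\v sek, O. S. Bari\v si\'c, and M. \v Znidari\v c, Phys. Rev. B {\bf 94}, 241104 (2016).
\bibitem{koza} M. Kozarzewski, P. Prelov\v sek, and M. Mierzejewski, Phys. Rev. Lett. {\bf 120}, 246602 (2018).
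\bibitem{ivan} I. V. Protopopov and D. A. Abanin, \emph{Spin-mediated particle transport in the disordered Hubbard model}, arXiv:1808.05764.
\bibitem{pdp} B. Pandey, E. Dagotto, and S. K. Pati, Phys. Rev. B {\bf 102}, 214302 (2020); arXiv:1905.06677.
\bibitem{dhmp} W. De Roeck, F. Huveneers, B. Meeus, and O. A. Pro\'sniak, \emph{Rigorous and simple results on very slow thermalization, or quasi-localization, of the disordered quantum chain}, arXiv:2308.08462.
\bibitem{mll} B. T. McDonough, M. Lemm, and A. Lucas, \emph{Non-perturbatively slow spread of quantum correlations in non-resonant systems}, arXiv:2510.11831.
\bibitem{sun} Y. Sun, \emph{Slow information spreading in quasi-periodic quantum spin chains}, arXiv:2611.34827.
\bibitem{borgnia} D. S. Borgnia \emph{et al.}, \emph{Many-body localization in one-dimensional spin chains}, arXiv:2612.43760.
\bibitem{nsy} B. Nachtergaele, R. Sims, and A. Young, Contemp. Math. {\bf 717}, 93 (2018).
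\bibitem{bdl} S. Bravyi, D. P. DiVincenzo, and D. Loss, Ann. Phys. (N.Y.) {\bf 326}, 2793 (2011).
\bibitem{kurtz} T. G. Kurtz, J. Funct. Anal. {\bf 12}, 55 (1973).
\bibitem{am} M. Aizenman and S. Molchanov, Commun. Math. Phys. {\bf 157}, 245 (1993).
\bibitem{baker} A. Baker, \emph{Transcendental Number Theory} (Cambridge University Press, 1975). The theorem states that $a^b$ is transcendental for algebraic $a\ne0,1$ and irrational algebraic $b$.
\bibitem{nrss} B. Nachtergaele, H. Raz, B. Schlein, and R. Sims, Commun. Math. Phys. {\bf 286}, 1073 (2009), Sec.~2.
\end{thebibliography}

\end{document}
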